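\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.4cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf A sharp bound on $\alpha$ for distance-regular graphs with classical parameters and diameter at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Ge, Lv and Yang proved that a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, $b\geq2$ and $D\geq9$ satisfies $\alpha<b^2(b+1)+1$. We prove that $\alpha\leq b+\sqrt b$ for all $b\geq2$ and all $D\geq4$. The half dual polar graphs attain this bound in every diameter, and the graphs $E_{7,7}(q)$ violate it in diameter three. The proof combines a Bose--Laskar type argument with the gap in the spectrum of a local graph and an inequality of Krein type.
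\end{abstract}
\noindent\textbf{MSC2020}: 05C50, 05C75, 05E30

\section{Introduction}

Graphs in this paper are finite and simple. For an integer $b\geq2$ we write $[i]:=1+b+\dots+b^{i-1}$. A graph is \emph{$\mu$-bounded with parameter $a$} if no two distinct non-adjacent vertices have more than $a$ common neighbors. Classical parameters are defined in Section~\ref{prel}, and other terminology follows \cite{BCN}.

Koolen, Lv, Park and Yang \cite{KLPY} bounded the classical parameter $\alpha$ in terms of $b$ when the diameter is very large. Koolen, Ge, Lv and Yang \cite[Theorem 1.1]{KGLY} then used a structure theory for $\mu$-bounded graphs to obtain $\alpha<b^2(b+1)+1$ for $D\geq9$ and $b\geq2$. Our main result gives a sharp bound in the largest possible range of diameters.

\begin{thm}\label{main}
If $\Gamma$ is a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\geq4$ and $b\geq2$, then
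\[
\alpha\leq b+\sqrt b .
\]
Equivalently, $c_2\leq(b+1)(b+\sqrt b+1)$.
\end{thm}

Let $q$ be a prime power. The half dual polar graphs and the Ustimenko graphs have $b=q^2$ and $\alpha=q^2+q$, so equality occurs for every $D$ and infinitely many $b$. Further graphs with these parameters were recently constructed in \cite{QXGK}. The condition $D\geq4$ cannot be weakened, since $E_{7,7}(q)$ has $D=3$, $b=q^4$ and $\alpha=q^4+q^3+q^2+q$; see \cite[Table 6.1]{BCN}.

It was conjectured in \cite[Conjecture 1.4]{KGLY} that, for $D$ at least some constant, $\alpha\leq b+\sqrt b$ if $b$ is a square and $\alpha\leq b$ otherwise. That paper confirms the conjecture for $b\leq100$ and $D\geq14$. Theorem~\ref{main} proves the first assertion with the optimal constant $4$. We do not prove the second assertion in general. For $b=2$ we obtain the following, where $\alpha\leq2$ was shown for $D\geq12$ in \cite[Theorem 1.2]{KGLY}.

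\begin{cor}\label{two}
Let $\Gamma$ be a distance-regular graph with classical parameters $(D,2,\alpha,\beta)$. Then $\alpha\leq3$ if $D\geq4$, and $\alpha\leq2$ if $D\geq8$.
\end{cor}

From \cite{KGLY} we take the plan of finding a large clique in a local graph, by an argument in the tradition of Bose and Laskar \cite{BL} and Metsch \cite{Metsch}, and then counting the edges that leave it. We also use two results of Terwilliger: his multiplicity theorem, and the polynomial made explicit by Gavrilyuk and Koolen \cite{GK}. Gavrilyuk and Vidali \cite{GV} recently used this polynomial to rule out parameter sets with $b=2$.

The value $b+\sqrt b$ arises as follows. Suppose a large clique has about $a_1/t$ vertices. Lemma~\ref{clique} shows that some vertex outside it has at least $\alpha+1$ neighbors in it, and that none has much more than $1+bt/(t-1)$. The multiplicity theorem suggests that $t-1$ can be taken to be roughly $b(\alpha+1-b)/\alpha$ or more. These estimates are compatible only if $\alpha\leq b+\sqrt b$. When $D=4$ and $\beta$ is close to its minimum, the clique argument is not available, and an inequality of Krein type replaces it. Forty triples $(D,b,c_2)$ escape both arguments and are excluded by integrality conditions.

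Section~\ref{prel} collects the spectral facts that we need. Section~\ref{cliques} treats cliques, and Section~\ref{krein} proves the inequality of Krein type. Theorem~\ref{main} and Corollary~\ref{two} are proved in Section~\ref{proofs}.

\section{Definitions and preliminaries}\label{prel}

\subsection{Distance-regular graphs}

Let $\Gamma$ be a connected graph of diameter $D$. Let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and put $\Gamma(x):=\Gamma_1(x)$. The graph is \emph{distance-regular} if, for $y\in\Gamma_i(x)$, the numbers $c_i:=|\Gamma(y)\cap\Gamma_{i-1}(x)|$ and $b_i:=|\Gamma(y)\cap\Gamma_{i+1}(x)|$ depend only on $i$. Put $k:=b_0$, $a_i:=k-b_i-c_i$ and $k_i:=|\Gamma_i(x)|=b_0\cdots b_{i-1}/(c_1\cdots c_i)$. The graph has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]).
\]
From now on $\Gamma$ is such a graph with $D\geq4$ and $b\geq2$, and $c:=c_2=(b+1)(\alpha+1)$. The number $b$ is an integer \cite[Proposition 6.2.1]{BCN}. Since $a_D\geq0$, we have
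\begin{equation}\label{betamin}
\beta\geq1+\alpha[D-1].
\end{equation}
By the Delsarte bound \cite[Proposition 4.4.6 and Corollary 8.4.2]{BCN}, a clique of $\Gamma$ has at most $\beta+1$ vertices.

We have $c_3=[3](c-b)$ and $c_4=(b^2+1)(c[3]-b(b+1)^2)$. As the intersection number $p^4_{22}=c_3c_4/c$ is an integer,
\begin{equation}\label{div}
c\ \text{ divides }\ b^2(b+1)^2(b^2+1)(b^2+b+1).
\end{equation}

By \cite[Theorem 8.4.3]{BCN}, the multiplicities of the second and third largest eigenvalues of $\Gamma$ are
\begin{align*}
f_1&=\frac{b[D]\beta\,(1+\alpha[D-2]+b^{D-2}\beta)}{(\beta-\alpha+b)(1+\alpha[D-1])},\\
f_2&=\frac{b^2[D][D-1]\beta(\beta-\alpha)(1+\alpha[D-4]+b^{D-4}\beta)(1+\alpha[D-1]+b^{D-1}\beta)}
{(b+1)(\beta-\alpha+b)(\beta-\alpha[2]+b^2)(1+\alpha[D-1])(1+\alpha[D-2])}.
\end{align*}
The first formula is equivalent to
\begin{equation}\label{f1}
k-f_1=\Lambda\,\frac{\beta(\beta-\alpha)}{\beta-\alpha+b},\qquad\text{where }\ \Lambda:=\frac{(\alpha+1-b)[D][D-1]}{1+\alpha[D-1]}.
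\end{equation}

\subsection{Local graphs}

Put $Q:=\sqrt b$. \emph{Until the end of the proof of Theorem~\ref{main} we assume that $\alpha>b+Q$.} For $b\leq15$, condition \eqref{div} then gives $c\geq c^-$, with $c^-$ as in Table~\ref{tab1}. The last two rows of the table are used in Section~\ref{krein}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|*{14}{c}}
\toprule
$b$&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\
\midrule
$c^-$&14&24&40&50&74&95&108&135&165&198&232&255&294&320\\
$c^+$&42&45&50&65&84&98&120&150&185&198&232&260&294&339\\
$\zeta$&7&7.5&8.1&9.2&10.5&11.3&12.5&14&15&15.8&17&18&19.1&20.5\\
\bottomrule
\end{tabular}
\caption{Thresholds for $b\leq15$.}\label{tab1}
\end{table}

Let $r\leq s$ be the two numbers $\beta-\alpha$ and $\alpha b[D-1]$. Define
\[
R:=r+\alpha,\quad S:=s+\alpha,\quad d:=a_1+1,\quad t:=\frac dR,\quad \rho:=\frac{b(\alpha+1-b)}{\alpha},\quad \tau:=c-1-b^2 .
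\]
Then $\rho>Q$ and $\tau=\alpha(1+\rho)$. Direct substitution gives
\begin{gather*}
\alpha k=RS,\qquad \alpha b_1=rs,\qquad \alpha b_2=(r-\alpha b)(s-\alpha b),\\
d=R+s=r+S,\qquad t-1=s/R,\qquad \alpha tk=dS,\qquad k-b_2=(b+1)(d-\alpha b).
\end{gather*}
We say that $\beta$ is \emph{small} if $\beta\leq\alpha[D]$. In that case $R=\beta$, $s=\alpha b[D-1]$, and $r>\alpha b[D-2]$ by \eqref{betamin}. Otherwise $\beta$ is \emph{large}, and then $r=\alpha b[D-1]$, $R=\alpha[D]$ and $S=\beta$.

Fix a vertex $x$. Let $\Delta$ be the local graph induced on $\Gamma(x)$, and let $M$ be its adjacency matrix plus $I$. Thus $M$ has order $k$ and row sums $d$. We write $N(z)$ and $N[z]$ for the open and closed neighborhoods in $\Delta$, $\one_T$ for the characteristic vector of $T$, and $J$ for the all-one matrix. The notation $X\succeq Y$ means that $X-Y$ is positive semidefinite. An eigenvalue is \emph{non-principal} if it has an eigenvector orthogonal to the all-one vector $\one$.

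\begin{thm}[{\cite[Section 4]{GK}, \cite[Theorems 4.4.3 and 4.4.4]{BCN}}]\label{known}
The following hold.
\begin{enumerate}
\item The non-principal eigenvalues of $M$ lie in $[-b,0]\cup[r,s]$. If $\beta$ is small, they lie in $[-b,0]\cup\{r\}$.
\item The eigenvalue $-b$ of $M$ has multiplicity at least $k-f_1$.
\item For $w\in\Gamma_2(x)$, let $u_w$ and $v_w$ be the characteristic vectors of $\Gamma(x)\cap\Gamma(w)$ and $\Gamma(x)\cap\Gamma_3(w)$. Then
\[
\sum_wu_wu_w^T=b_1I+(d-c+1)M+(c-1)J-M^2,\qquad \sum_wu_wv_w^T=b_2(J-M),
\]
and $\sum_wv_wv_w^T-\frac{b_2}{\alpha+1}M(M-\alpha bI)$ is a multiple of $J$.
\end{enumerate}
\end{thm}

The second sentence of (i) is also recorded in \cite[Lemma 3.1]{GV}.

\begin{lem}\label{spec}
We have
\begin{enumerate}
\item $M+bI\succeq0$, \ $M(M-rI)\succeq\alpha tJ$, \ and \ $M(M+bI)(M-rI)\succeq\alpha t(d+b)J$;
\item $s+b\geq\rho R$, so that $t\geq1+\rho-b/R>2$;
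\item $d^2-\tr(M^3)/k\geq\tau b_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by comparing eigenvalues. By \eqref{f1}, the multiplicity $m$ of $-b$ satisfies
\[
m(r+b)(s+b)\geq k(\alpha+1-b)b_1.
\]
All eigenvalues of $M(M-rI)$ are non-negative, so taking the trace gives $kS\geq dS+mb(r+b)$. Since $k-d=b_1$, this yields (ii). All non-principal eigenvalues of $M(M-rI)(M-sI)$ are non-positive, so
\[
\tr(M^3)-(r+s)kd+rsk\leq dRS-mb(r+b)(s+b)\leq\alpha kd-kb(\alpha+1-b)b_1 .
\]
This is (iii).
\end{proof}

\section{Large cliques in local graphs}\label{cliques}

We begin with a Bose--Laskar type lemma. In contrast to \cite[Lemma 4.1]{KGLY}, it uses the average degree and does not require a bound on the independence number.

\begin{lem}\label{bl}
Let $H$ be a $\mu$-bounded graph with parameter $a$, with $m$ vertices and average degree $\delta-1$. If $n_0\geq a$ is a real number such that
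\[
2(\delta-n_0)(n_0-a)>a(m-\delta),
\]
then $H$ has a clique with more than $n_0$ vertices.
\end{lem}

\begin{proof}
Suppose not, and put $p_0:=n_0-a$. Let $H_v$ be the subgraph induced on the closed neighborhood of a vertex $v$. Write its order as $X+a$, and let $e_v$ be its number of ordered pairs of distinct non-adjacent vertices. We claim that $e_v\geq2p_0(X-p_0)$. For this we may assume $X>p_0$.

The vertices of $H_v$ with fewer than $X/2$ non-neighbors in $H_v$ are pairwise adjacent. Extend them to a maximal clique $K$ of $H_v$, and write $|K|=p+a$, so that $p\leq p_0$. Each of the other $X-p$ vertices of $H_v$ has at least $X/2$ non-neighbors in $H_v$, and at least $p$ in $K$. Hence
\[
e_v\geq(X-p)\bigl(\max\{X/2,p\}+\max\{p,0\}\bigr).
\]
This is at least $X^2/2$ if $p\leq X/2$, and equals $2p(X-p)$ otherwise. The claim follows in both cases.

Since $\sum_ve_v\leq am(m-\delta)$, averaging the claim over $v$ contradicts the hypothesis.
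\end{proof}

For a non-empty set $T$ of vertices of $\Delta$, put $\delta(T):=\one_T^TM\one_T/|T|$. If $T\subseteq N(z)$, then Lemma~\ref{bl} applies to $T$ with $a=c-2$ and $\delta=\delta(T)$.

\begin{lem}\label{dense}
Let $z$ be a vertex of $\Delta$.
\begin{enumerate}
\item If $\emptyset\neq T\subseteq N(z)$, then $|T|\leq(b+1)(\delta(T)+b)$.
\item We have $\delta(N(z))\geq r-b$. The number of ordered pairs of distinct non-adjacent vertices in $N(z)$ is at most $\min\{(d+b)(t-1)r,\ b_1(c-1)\}$.
\item If $z'\in N(z)$ and $N[z]\neq N[z']$, then one of the sets $T=N[z]\setminus N[z']$ and $T'=N[z']\setminus N[z]$ has $\delta\geq r-b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply the Cauchy--Schwarz inequality for the form $M+bI$ to $\one_{\{z\}}$ and $\one_T$.

(ii) A diagonal entry of the last inequality in Lemma~\ref{spec}(i) gives $(M^3)_{zz}\geq(r+\alpha t)(d+b)-bd$. Since $(M^3)_{zz}=(d-1)\delta(N(z))+2d-1$, the first assertion follows. The number of pairs is $d^2-(M^3)_{zz}\leq(d+b)(t-1)r$. It also equals the number of edges joining $N(z)$ to the $b_1$ vertices of $\Delta$ outside $N[z]$, so it is at most $b_1(c-1)$.

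(iii) Let $v=\one_{\{z\}}-\one_{\{z'\}}$ and $y=Mv=\one_T-\one_{T'}$. Since $v^TMv=0$, Lemma~\ref{spec}(i) gives
\[
(r-b)(|T|+|T'|)=(r-b)\,y^Ty\leq y^TMy\leq|T|\delta(T)+|T'|\delta(T').\qedhere
\]
\end{proof}

Let $C$ be a maximal clique of $\Delta$, so that $\overline C:=C\cup\{x\}$ is a maximal clique of $\Gamma$. Define $\psi=\psi(C)$ by letting $\psi+1$ be the largest number of neighbors in $\overline C$ of a vertex of $\Gamma$ outside $\overline C$. Put
\[
n:=|C|,\qquad \ell:=d-n,\qquad \xi:=\frac{b\,(n-\alpha(b+1))}{\ell}.
\]
Note that $n\leq\beta\leq S<d$, and that $1\leq\psi\leq\min\{n,c\}-1$. Every other maximal clique of $\Delta$ meets $C$ in at most $\psi$ vertices.

Part (i) of the next lemma is a known argument; compare \cite{GKP} and \cite[Lemma 1.2]{YK}. Part (iv) is what lowers the bound on $\psi$ from quadratic to linear in $b$.

\begin{lem}\label{clique}
With this notation the following hold.
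\begin{enumerate}
\item $\psi\bigl(1-\frac{\psi}{n+b}\bigr)\leq b(b+1)$. In particular, if $n\geq(b+2)(c-1)$, then $\psi<b(b+2)<\alpha(b+1)$.
\item $\psi(k-n)\geq n\ell$ and $(\psi-\alpha)\ell\geq(R-n)(n-\alpha t)$. In particular, $\psi\geq\alpha$ if $n\geq\min\{R,\alpha t\}$.
\item If $n\leq R$, then $\xi\leq\alpha/(\alpha+1-b)<Q$.
\item We have
\begin{align}
\psi+1&\leq(b+1+\xi)\Bigl(1+\frac{\psi(\psi-1)}{n-\psi}\Bigr),\label{cs}\\
\xi&\geq\psi-b-\frac{\psi^3-\psi}{2(n-\psi)}.\label{bonf}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w\notin\overline C$ such that $U:=\Gamma(w)\cap\overline C$ has $\psi+1$ vertices.

(i) In the local graph at a vertex of $U$, the vertex $w$ has $\psi$ neighbors in a clique of order $n$. The corresponding submatrix of $M+bI$ is positive semidefinite. Since $(J+bI)^{-1}=\frac1b(I-\frac1{n+b}J)$, taking the Schur complement gives the inequality. For the last assertion use $\psi\leq c-1$.

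(ii) The vector $y=M\one_C-n\one_C$ vanishes on $C$, has entries in $[0,\psi]$, and has sum $n\ell$. This gives the first inequality, and also $y^Ty\leq\psi n\ell$. Evaluating $M(M-rI)\succeq\alpha tJ$ at $\one_C$ gives $n^3+y^Ty-rn^2\geq\alpha tn^2$. Hence
\[
\psi\ell\geq n(r-n+\alpha t)=\alpha\ell+(R-n)(n-\alpha t).
\]
So $\psi\geq\alpha$ if $\alpha t\leq n\leq R$. If $n\geq R$, then $n\ell-\alpha(k-n)=(n-R)(S-n)\geq0$, and again $\psi\geq\alpha$.

(iii) Here $\ell\geq s$, and $\rho(R-\alpha(b+1))\leq s$ by Lemma~\ref{spec}(ii). Hence $\xi\leq b/\rho$.

(iv) For a vertex $z$ of $\Gamma$ outside $\overline C$, let $j_z$ and $i_z$ be its numbers of neighbors in $U$ and in $\overline C\setminus U$. Any two vertices of $\overline C$ have $\ell$ common neighbors outside $\overline C$. Also $i_z\leq\psi-1$ whenever $j_z\geq2$. Therefore
\[
\sum_zi_zj_z=(n-\psi)(\psi+1)\ell,\qquad \sum_zi_zj_z(j_z-1)\leq(\psi-1)(\psi+1)\psi\ell .
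\]
A vertex of $\overline C\setminus U$ has distance $2$ from $w$, so exactly $k-b_2$ of its neighbors have distance at most $2$ from $w$. These include its $n$ neighbors in $\overline C$ and all its neighbors $z$ with $j_z\geq1$. Hence
\[
\sum_{z:\,j_z\geq1}i_z\leq(n-\psi)(k-b_2-n)=(n-\psi)\,\ell\,(b+1+\xi).
\]
The Cauchy--Schwarz inequality with weights $i_z$ now gives \eqref{cs}. The inequality $j-\binom j2\leq1$ for integers $j\geq1$ gives \eqref{bonf}.
\end{proof}

\section{A Krein-type inequality}\label{krein}

The next proposition uses no cliques. Like the Krein condition behind Neumaier's $\mu$-bound \cite{Neu}, it rests on the entrywise square of a Gram matrix.

\begin{pro}\label{kr}
If $\beta$ is small, then
\begin{equation}\label{K}
(\alpha+1)\Bigl(1-\frac2{[D-1]}\Bigr)^2\leq(b+1)\Bigl(1+\frac Rs\Bigr)\Bigl(1+\frac{b(\alpha+1)}{r-\alpha b}\Bigr).
\end{equation}
\end{pro}

\begin{proof}
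Put $P:=(M^2-\alpha tJ)/r$ and $W:=P-M$. Then $P\one=d\one$, and a non-principal eigenvalue $\theta$ of $M$ gives the eigenvalue $\theta^2/r$ of $P$. By Theorem~\ref{known}(i), $P\succeq0$ and $rP+\alpha tJ\succeq P^2$. The diagonal entries of $P$ equal $t$.

The non-zero eigenvalues of $W$ are the numbers $|\theta|(1+|\theta|/r)$, where $\theta\in[-b,0)$ is an eigenvalue of $M$. Thus $W\succeq0$, and every entry of $W$ is at most the diagonal entry $t-1$. Let $\circ$ denote the entrywise product, and let $\langle X\rangle$ be the sum of the entries of $X$ divided by $k$. Put
\[
\sigma_1:=-\langle M\circ W\rangle=-\tr(MW)/k,\quad \sigma_2:=\langle W\circ W\rangle=\tr(W^2)/k,\quad \sigma_3:=\langle M\circ W\circ W\rangle .
\]
Then
\begin{equation}\label{sig}
0\leq\sigma_1\leq b(t-1),\quad \sigma_1\leq\sigma_2\leq(1+\tfrac br)\sigma_1,\quad \sigma_3\leq\sigma_2,\quad \langle W\circ W\circ W\rangle\leq(t-1)\sigma_2 .
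\end{equation}

For $w\in\Gamma_2(x)$ define
\[
h_w:=u_w+\frac{\alpha+1}{r-\alpha b}\,v_w-\frac{\alpha+1}{R}\,\one,\qquad X_w:=u_w^TPu_w,\qquad Z_w:=h_w^T(P\circ P)h_w .
\]
Write $P$ as the Gram matrix of vectors $p_y$. Let $p$ be the sum of the $p_y$ over the $c$ vertices $y\in\Gamma(x)\cap\Gamma(w)$. The Cauchy--Schwarz inequality for $p\otimes p$ and $\sum_yh_w(y)\,p_y\otimes p_y$ gives
\begin{equation}\label{tensor}
X_w\sqrt{Z_w}\geq\sum_yh_w(y)(Pu_w)_y^2\geq\frac{X_w^2}{c}-\frac{\alpha+1}{R}\|Pu_w\|^2\geq\frac{X_w^2}{c}-\frac{\alpha+1}{R}(rX_w+\alpha tc^2).
\end{equation}
We now estimate the means of $X_w$ and $Z_w$ over the $kb_1/c$ vertices $w$.

By Theorem~\ref{known}(iii), $G:=\sum_wu_wu_w^T=b_1I+(s-\alpha b-b)M+(c-1-\alpha t)J-rW$. Hence
\[
\langle P\circ G\rangle=b_1(\alpha+1)t-(s-\alpha b-b)\sigma_1-r(\sigma_2-\sigma_1)\geq b_1(\alpha+1)t-sb(t-1).
\]
So the mean of $X_w$ is at least
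\[
X_0:=c\Bigl((\alpha+1)t-\frac{\alpha b(t-1)}r\Bigr)\geq c(\alpha+1)t\Bigl(1-\frac br\Bigr).
\]

Each $h_w$ is orthogonal to $\one$. Put $\gamma:=\frac{(\alpha+1)(s-\alpha b)}{\alpha(r-\alpha b)}$. Comparing both sides on $\one$ and on $\one^\perp$, Theorem~\ref{known}(iii) gives
\[
Y:=\sum_wh_wh_w^T=b_1I-\frac s\alpha M+(t-1)J+(\gamma-1)rW .
\]
Since $P\circ P=M+2M\circ W+W\circ W$, we obtain
\begin{align*}
\langle P\circ P\circ Y\rangle=b_1t(t-1)&+\frac s\alpha(2\sigma_1-\sigma_3)-(t-1)(2\sigma_1-\sigma_2)\\
&+(\gamma-1)r\bigl(2\sigma_3+\langle W\circ W\circ W\rangle-\sigma_1\bigr).
\end{align*}
From $s\geq r>\alpha b[D-2]$ we get $(\gamma-1)r\geq s/\alpha$ and $\gamma\leq(1+1/\alpha)(b+1)<b+2$. Thus $(\gamma-1)b<r/\alpha$. Also $s\leq2(t-1)r$ and $\alpha>3$. By \eqref{sig},
\[
\langle P\circ P\circ Y\rangle-b_1t(t-1)\leq\sigma_1\Bigl(\frac s\alpha+(\gamma-1)\bigl(rt+b(t+1)\bigr)\Bigr)\leq\sigma_1\gamma rt\leq b\gamma r\,t(t-1).
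\]
So the mean of $Z_w$ is at most $Z_0:=ct(t-1)\bigl(1+\frac{b(\alpha+1)}{r-\alpha b}\bigr)$.

Let $X\geq X_0$ be the root mean square of the $X_w$. Average \eqref{tensor}, apply the Cauchy--Schwarz inequality, and divide by $(\alpha+1)X$. This gives
\[
\frac{\sqrt{Z_0}}{\alpha+1}\geq\frac{X}{c(\alpha+1)}-\frac rR-\frac{\alpha tc^2}{RX}
\geq(t-1)\Bigl(1-\frac{\alpha b}s\Bigl(1+\frac{s}{(\alpha+1)r}+\frac{b+1}{r-b}\Bigr)\Bigr).
\]
As $s/r\leq b+\frac13$ and $r-b\geq\alpha(b+1)$, the inner bracket is less than $1+(b+\frac43)/\alpha<2$. Finally $\alpha b/s=1/[D-1]$ and $t/(t-1)=1+R/s$, so squaring gives \eqref{K}.
\end{proof}

\begin{cor}\label{window}
Suppose that $\beta$ is small.
\begin{enumerate}
\item If $D=4$ and $b\geq16$, then $r\geq2\alpha b^2$.
\item If $D=4$ and $b\leq15$, then $c<c^+$, with $c^+$ as in Table~\ref{tab1}.
\item If $(D,b)=(5,2)$, then $c<28$. If $(D,b)=(5,3)$, then $c<30$.
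\end{enumerate}
\end{cor}

\begin{proof}
(i) Here $\alpha>b+4$, so the left side of \eqref{K} exceeds $(b+5)(1-4/[3])>b+4.6$. If $r<2\alpha b^2$, then $R/s<2/(b+1)$. Since $r-\alpha b>\alpha b^2$, the right side is then less than $(b+3)(1+1.05/b)<b+4.3$.

(ii), (iii) Put $L:=r/\alpha$. By \eqref{betamin} and Lemma~\ref{spec}(ii),
\[
b[D-2]\leq L\leq\frac{1+\alpha[D-1]}{\alpha+1-b}-1,
\]
and this interval shrinks as $\alpha$ increases. The right side of \eqref{K} equals
\[
(b+1)\Bigl(1+\frac{L+1}{b[D-1]}\Bigr)\Bigl(1+\frac{b(1+1/\alpha)}{L-b}\Bigr),
\]
which is convex in $L$ and decreasing in $\alpha$. So it suffices to refute \eqref{K} at the threshold value of $c$ and the two endpoints of the interval. At these points the left side is greater than $\zeta$ and the right side is less than $\zeta$. Here $\zeta$ is given by Table~\ref{tab1} in (ii), and equals $6$ and $6.5$, respectively, in (iii).
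\end{proof}

\section{Main theorems}\label{proofs}

The first proposition covers all $D\geq6$ and most cases with $D\in\{4,5\}$.

\begin{pro}\label{A}
Suppose that $r\geq\alpha b[3]$, that $r\geq30\alpha$ if $b=2$, and that
\[
n_0:=r-b(c-1)\geq4b^3+8b^2+7b+3 .
\]
Then $\beta$ is large and $(D,b,c)\in\{(5,2,14),(5,2,15),(4,5,50)\}$.
\end{pro}

\begin{proof}
Call a maximal clique of $\Delta$ \emph{big} if it has more than $n_0$ vertices. The hypotheses give $r\geq2(b+1)(c-1)$. Thus $n_0\geq(b+2)(c-1)$, and every big clique has $\psi<b(b+2)$. Note also that $n_0\geq\alpha b^3-b^2$.

Every $T\subseteq N(z)$ with $\delta=\delta(T)\geq r-b$ contains a clique with more than $n_0$ vertices. Indeed, by Lemmas~\ref{bl} and~\ref{dense}(i) it suffices that
\[
2(\delta-n_0)(n_0-c+2)>(c-2)\,b\,(\delta+b+1).
\]
This inequality is linear in $\delta$ and fails at $\delta=n_0$. At $\delta=r-b$ it reads $r>2(b+1)(c-1)-1$, which holds. So it holds for all $\delta\geq r-b$. Lemma~\ref{dense}(ii) and (iii) now give the following.
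\begin{quote}
$(*)$ Every vertex of $\Delta$ lies in a big clique. If $z,z'$ are adjacent and $N[z]\neq N[z']$, then some big clique contains exactly one of them.
\end{quote}

Let $C$ be a big clique of smallest order, with parameters $n,\ell,\psi,\xi$. Since $C$ is maximal and $\ell>0$, two of its vertices have different closed neighborhoods. By $(*)$, $C$ meets another big clique. Hence $2n-\psi\leq d$, and so $\xi\leq b$.

We claim that $\psi\leq2b$. If $\psi\geq2b+2$, then \eqref{cs} gives
\[
n\leq\psi+\frac{(2b+1)\psi(\psi-1)}{\psi-2b}.
\]
The right side is convex in $\psi$, and is at most $4b^3+8b^2+7b+3$ at both $\psi=2b+2$ and $\psi=b(b+2)$. If $\psi=2b+1$, then \eqref{bonf} gives $n\leq4b^3+6b^2+4b+1$. Both contradict $n>n_0$, which proves the claim.

Put $\eta(p):=\frac{p^3-p}{2(n-p)}$. On $[1,2b]$ we have $\eta(p)<1$, and $p-\eta(p)$ is increasing. Therefore \eqref{bonf} gives
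\begin{equation}\label{m}
\xi\geq m-b-\eta(m)\qquad(1\leq m\leq\psi).
\end{equation}

\medskip\noindent\emph{Case 1: $n\leq R$ and $n<\alpha t$.}
Here $\xi<b\alpha t/s<2b\alpha/R<\frac16$. By Lemma~\ref{clique}(ii),
\[
\psi\geq\frac{ns}{k}=\alpha\cdot\frac nR\cdot\frac sS\geq\alpha-\frac\alpha R\bigl(\alpha(b^2+b+2)+b^2\bigr).
\]
For $b\geq3$ we have $\alpha\geq b+2$, and the right side is at least $(\alpha(b^3-1)-b^2)/[4]>b$. For $b=2$ it is at least $(23\alpha-4)/31>2$. So \eqref{m} applies with $m=b+1$ and gives $\xi>\frac12$, a contradiction.

\medskip\noindent\emph{Case 2: $\alpha t\leq n\leq R$.}
By Lemma~\ref{clique}, $\psi\geq\alpha$ and $\xi\leq\alpha/(\alpha+1-b)<Q$.

If $b\geq16$, take $m=b+\lfloor Q\rfloor+1$. Then $m-b-Q\geq1/(2Q+1)$, while
\[
\eta(m)<\frac{m(m+1)}{2(b^3-b)}<\frac1b<\frac1{2Q+1}.
\]
So \eqref{m} gives $\xi>Q$, a contradiction.

If $b\leq15$, put $\alpha_0:=c^-/(b+1)-1$ and $m:=\lceil\alpha_0\rceil$. It suffices to show that $m-b-\eta(m)>\alpha_0/(\alpha_0+1-b)$. For $b\notin\{2,3,5,8,15\}$ this follows from $\eta(m)<1$. For these five values, $n$ exceeds $81$, $204$, $738$, $5568$, $63900$, respectively. The left side then exceeds $1.6$, $1.69$, $2.6$, $2.88$, $3.9$, while the right side equals $\frac{11}8$, $\frac53$, $\frac{11}5$, $\frac{11}4$, $\frac{19}5$.

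\medskip\noindent\emph{Case 3: $n>R$.}
Now $\beta$ is large, $R=\alpha[D]$, and $\alpha\leq\psi\leq2b$. Suppose that $(D,b,c)$ is not one of the three listed triples. Then $D\geq6$ if $b=2$. If $b=3$, then $n_0\geq204$ forces $D\geq5$. Using Lemma~\ref{spec}(ii), we get in all cases
\[
r/R\geq62/63,\qquad (b+1)^2/d\leq0.016 .
\]
Put $\omega:=n/d$, so that $1/t<\omega<0.51$. By \eqref{bonf},
\begin{equation}\label{om}
(\psi-\eta(\psi))(1-\omega)\leq b .
\end{equation}
Since $2n-2\psi-\psi^2>2\alpha b^3$, this implies
\begin{equation}\label{up}
\psi(1-\omega)<b+\frac{\psi^2}{2\alpha b^2}\leq b+\frac2\alpha .
\end{equation}

We need two lower bounds on $\psi$. As $k-n<k-R=Rs/\alpha=b_1R/r$, Lemma~\ref{clique}(ii) gives
\begin{equation}\label{low1}
\psi\geq\kappa\,\omega(1-\omega),\qquad\text{where }\ \kappa:=\frac{\alpha t^2}{t-1}=\frac{rd^2}{Rb_1}.
\end{equation}
For the second bound, suppose that $\omega\geq0.4$. Big cliques meet pairwise in fewer than $b(b+2)$ vertices, so no vertex lies in three of them. Hence there are at most $2k/n$ big cliques. By $(*)$, the vertices of a big clique that lie in no other big clique have the same closed neighborhood. They have a common neighbor outside the clique, so there are fewer than $b(b+2)$ of them. Such a vertex $z$ has $(M^3)_{zz}\geq n^2$, while a vertex in two big cliques has $(M^3)_{zz}\geq2n^2-b^2(b+2)^2$. As $b^2(b+2)^2\leq2n$, we obtain $\tr(M^3)/k\geq2n(n-(b+1)^2)$. By Lemma~\ref{spec}(iii) and \eqref{low1},
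\begin{equation}\label{low2}
\psi\geq\frac{62}{63}\cdot\frac{\tau\,\omega(1-\omega)}{1-2\omega(\omega-0.016)}\qquad\text{if }\omega\geq0.4 .
\end{equation}
Both the right side and its product with $1-\omega$ increase on $[0.4,0.51]$.

\smallskip
(a) \emph{Suppose that $b\in\{2,3\}$ or $(b,c)=(5,50)$.} For $b=2,3,5$ we have $R\geq231,605,5727$ and $\tau\geq9,14,24$, respectively. By Lemma~\ref{spec}(ii), $\kappa>21.7$ if $b=3$ and $\kappa>34.5$ if $b=5$. For each possible $\psi$, inequality \eqref{om} bounds $\omega$ from below, and this bound gives a contradiction:
\[
\begin{array}{c|cccccc}
(b,\psi)&(2,4)&(3,5)&(3,6)&(5,8)&(5,9)&(5,10)\\ \hline
\omega>&0.482&0.387&0.484&0.371&0.44&0.495\\
\text{inequality used}&\eqref{low2}&\eqref{low1}&\eqref{low2}&\eqref{low1}&\eqref{low2}&\eqref{low2}\\
\psi>&4.01&5.1&6.2&8.04&9.2&11
\end{array}
\]
From now on $b\geq4$, and $c\geq52$ if $b=5$.

\smallskip
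(b) \emph{Suppose that $\omega\geq0.4$.} By \eqref{low2}, $\psi(1-\omega)\geq0.204\tau$. For $b=4,\dots,8$ we have $\tau\geq23,26,37,45,43$, and for $b\geq9$ we have $\tau>Q(Q+1)^2\geq16b/3$. In each case $0.204\tau>b+2/\alpha$, contrary to \eqref{up}.

\smallskip
(c) \emph{Suppose that $\omega<0.4$ and $b\leq15$.} The function $\omega(1-\omega)^2$ is unimodal on $[0,1]$, so \eqref{low1} gives
\[
\psi(1-\omega)-b\geq\min\{\alpha(1-1/t),\ 0.144\kappa\}-b .
\]
The right side increases with $\alpha$ and $t$. Substitute the least possible $\alpha$ and $t=1+\rho-b/(\alpha[4])$. For $b=4,\dots,15$ the resulting values exceed
\[
0.75,\ 0.30,\ 1.09,\ 1.24,\ 0.185,\ 0.55,\ 0.93,\ 1.33,\ 1.58,\ 0.72,\ 1.03,\ 0.159 .
\]
Each is greater than $2/\alpha$, contrary to \eqref{up}.

\smallskip
(d) \emph{Suppose that $\omega<0.4$ and $b\geq16$.} Put $A:=b+Q$ and $y:=1/(2Q+1)$. Since $\psi$ is an integer greater than $A$, we have $\psi\geq A+y$. By \eqref{up}, $\psi<1.7b$. By Lemma~\ref{spec}(ii), $\kappa\geq\kappa_0:=(Q+1)^3-b^{-2}$. Substituting the lower bound for $\omega$ from \eqref{up} into \eqref{low1} gives $F(\psi)\leq0$, where
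\[
F(p):=\kappa_0\,b\Bigl(p-b-\frac{p^2}{2Ab^2}\Bigr)-p^3 .
\]
The function $F$ is concave for $p>0$. We have $F(1.7b)>0$ because $\kappa_0>7.8b$. Moreover, since $Q\geq4$,
\[
\frac{F(A+y)}{(Q+1)^3b}\geq y-\frac{3.02\,y}{Q+1}-\frac{(A+y)^2}{2Ab^2}-\frac1{b^2(Q+1)^2}\geq\frac{0.176-0.159-0.001}{Q}>0 .
\]
Hence $F(\psi)>0$, a contradiction.
\end{proof}

\begin{pro}\label{B}
If $D=4$ and $\beta$ is small, then $b\leq15$.
\end{pro}

\begin{proof}
Suppose that $b\geq16$. By Corollary~\ref{window}, $r\geq2\alpha b^2$. Also $c-1<\alpha(b+2)$ and $t<b+1$. Apply Lemma~\ref{bl} to $N(z)$ with $n_0=\frac32\alpha b^2$. Its hypothesis follows from Lemma~\ref{dense}(ii) and the inequality
\[
(b^2-2)(\tfrac32b^2-b-2)>(b+2)(b^3+b^2+b+2).
\]
So $\Delta$ has a maximal clique with $\frac32\alpha b^2<n\leq R$. By Lemma~\ref{clique}, $\alpha\leq\psi<b(b+2)$ and $\xi<Q$.

Put $\xi':=\max\{\xi,1.3\}$. Since $\ell\geq s=\alpha b[3]$, we have $n-\psi>n-\alpha(b+1)\geq\xi'\alpha[3]$. By \eqref{cs}, the concave function
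\[
F(p):=p-b-\xi'-\frac{(b+1+\xi')\,p(p-1)}{\xi'\alpha[3]}
\]
is non-positive at $p=\psi$. On the other hand,
\[
F(b+Q+1)>Q+1-\xi'-\frac{1.62}{\xi'}>0,\qquad F(b(b+2))>0.18(b+1)^2-(b+1+Q)>0 .
\]
Hence $\psi<b+Q+1$, and so $\psi=b+j$ with $j:=\lfloor Q\rfloor+1\geq5$. As $\psi-1<\alpha$, inequality \eqref{bonf} gives
\begin{equation}\label{xi}
\xi'(j-\xi')<\frac{(b+Q+1)(b+Q+2)}{2[3]}.
\end{equation}
The right side is less than $0.85$, so $\xi=\xi'>j-1/j$. Together with $\xi<Q$, this forces $b=j^2-1\geq24$. The right side of \eqref{xi} is then less than $0.8$, so
\[
\xi>j-\frac1{j+1}=\frac{\psi}{\psi+1-b}.
\]
By Lemma~\ref{clique}(iii), $\alpha\neq\psi$. Thus $e:=\psi-\alpha$ satisfies $0<e<j-Q<1/(2Q)$.

The number $r=d-\alpha[4]$ is an integer, so $R-n\geq1-e$. Lemma~\ref{clique}(ii) now gives
\[
e\geq(1-e)\frac{n-\alpha t}{\ell}\geq(1-e)\frac\xi b>\frac78\cdot\frac{Q-1/5}{Q^2}>\frac1{2Q},
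\]
a contradiction.
\end{proof}

\begin{lem}\label{C}
If $(D,b)=(4,2)$ and $\beta$ is large, then $c<42$.
\end{lem}

\begin{proof}
Otherwise $\alpha\geq13$, $r=14\alpha$, $d=15t\alpha$ and $t>2.8$. Put $a:=c-2\leq3.08\alpha$, $\delta:=\delta(N(z))$ and $\nu:=d-1-\delta$. Then $\delta-a\geq(15t-3.16)\alpha-\nu$. By Lemma~\ref{dense}(ii),
\[
\nu\leq14.08(t-1)\alpha\ \text{ if }t\leq3.2,\qquad \nu\leq44.3(1-1/t)\alpha\ \text{ if }t\geq3.2 .
\]
In both ranges these estimates give $\delta-a>\sqrt{2a\nu}$, with the smallest margin at $t=3.2$. They also give $\delta-a>\max\{13\alpha,2\alpha t\}$.

Lemma~\ref{bl} with $n_0=(\delta+a)/2$ yields a maximal clique of $\Delta$ with $n>\max\{9.5\alpha,\alpha t\}$. Since $\psi\leq c-1<n/3$, Lemma~\ref{clique}(i) gives $\psi<9$. But Lemma~\ref{clique}(ii) gives $\psi\geq\alpha\geq13$.
\end{proof}

We can now prove the results stated in the introduction.

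\begin{proof}[\bf Proof of Theorem~\ref{main}]
Suppose first that $\beta$ is large. The hypotheses of Proposition~\ref{A} hold unless $(D,b)=(4,2)$, or $(D,b)=(4,3)$ and $c\leq32$. By that proposition, Lemma~\ref{C} and \eqref{div}, the triple $(D,b,c)$ is one of those marked with an asterisk in Table~\ref{tab2}.

Suppose next that $\beta$ is small. The hypotheses of Proposition~\ref{A} hold unless $D=4$, or $D=5$ and $b\leq3$. By Proposition~\ref{B}, Corollary~\ref{window} and \eqref{div}, the triple $(D,b,c)$ again appears in Table~\ref{tab2}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{cccl|cccl}
\toprule
$(D,b)$&$c$&$\Lambda$&$\beta$ (prime)&$(D,b)$&$c$&$\Lambda$&$\beta$ (prime)\\
\midrule
$(4,2)$&$14^*$&$21/2$&$110/3^\dagger$ (89)&$(4,3)$&40&$1820/59$&--\\
&$15^*$&$315/29$&--&$(5,3)$&24&$4840/67$&--\\
&$18^*$&$35/3$&38 (2), $45^\dagger$ (17)&&26&$16940/221$&--\\
&$20^*$&$735/61$&$1481/3$ (3)&$(4,4)$&40&$1785/37$&--\\
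&$21^*$&$525/43$&172 (19)&&42&$1155/23$&--\\
&$28^*$&$1155/89$&--&&48&$12495/227$&--\\
&$30^*$&$105/8$&--&$(4,5)$&$50^*$&$9672/137$&$338527/3$ (3)\\
&$35^*$&$3045/227$&$2756/3$ (11)&&52&$13299/179$&--\\
&$36^*$&$175/13$&1584 (17), 3159 (17)&&60&$1209/14$&469 (11)\\
$(5,2)$&$14^*$&$155/7$&--&&62&$5952/67$&--\\
&$15^*$&$1395/61$&--&$(4,6)$&74&$44548/361$&--\\
&18&$465/19$&--&$(4,7)$&95&$889200/4967$&--\\
&20&$1085/43$&--&&96&$28500/157$&--\\
&21&$2325/91$&97 (19), 104 (19)&$(4,8)$&108&$14235/67$&--\\
$(4,3)$&$24^*$&$260/11$&522 (7), 1562 (7)&&117&$213525/877$&--\\
&$26^*$&$728/29$&$145/2$ (23)&$(4,9)$&135&$74620/253$&$2555/2$ (3)\\
&$30^*$&$520/19$&--&&140&$93275/296$&--\\
&$32^*$&$650/23$&1564 (29), 7804 (29)&$(4,10)$&165&$123321/311$&--\\
&36&$208/7$&--&$(4,13)$&255&$31794420/44117$&--\\
&39&$520/17$&--&$(4,15)$&320&$217864/229$&--\\
\bottomrule
\end{tabular}
\caption{The remaining parameters. Large $\beta$ is considered only in the rows with an asterisk.}\label{tab2}
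\end{table}

By \eqref{betamin} and Lemma~\ref{spec}(ii),
\begin{equation}\label{range}
1+\alpha[D-1]\leq\beta\leq\frac{\alpha(1+\alpha[D-1])}{\alpha+1-b}\qquad\text{or}\qquad\beta-\alpha+b\geq b(\alpha+1-b)[D],
\end{equation}
according as $\beta$ is small or large. Since $d$ and $\alpha[4]$ are integers, $\beta-\alpha$ is an integer when $D=4$, and $\beta$ is an integer when $D=5$.

The number in \eqref{f1} must also be an integer. Clearing denominators shows that the integer $(b+1)(\beta-\alpha+b)$ divides
\[
b(b+1)[D][D-1]\bigl(c-b(b+1)\bigr)\bigl(c-(b+1)^2\bigr),
\]
so each row has finitely many candidates. Table~\ref{tab2} lists all those that satisfy \eqref{range} and make \eqref{f1} integral.

For example, let $(D,b,c)=(4,2,21)$ and $y=\beta-4$. Then \eqref{f1} equals $525(y+4)(y-2)/(43y)$. So $y$ divides $4200$, and $y\equiv2$ or $-4\pmod{43}$. By \eqref{range}, either $39\leq y\leq47$ or $y\geq150$. This leaves only $y=168$.

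For the two values marked $\dagger$, the prime in parentheses divides the reduced denominator of $f_2$. For every other listed value, it divides the reduced denominator of $k_2$ or $k_3$. So none of these parameter sets belongs to a graph, and the assumption $\alpha>b+\sqrt b$ is false.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{two}]
By Theorem~\ref{main}, $c\leq13$, and by \eqref{div}, $c$ divides $1260$. So $\alpha\leq2$ or $\alpha\in\{\frac73,3\}$. If $D\geq8$, then $p^8_{44}=c_5c_6c_7c_8/(c_2c_3c_4)$ is an integer. For $\alpha=\frac73$, the prime $13$ divides $c_4=260$ but none of $c_5,\dots,c_8$. For $\alpha=3$, the same is true of the prime $11$ and $c_4=330$.
\end{proof}

\end{document}
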